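\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\wX}{\widetilde{X}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rankin-Selberg integrals for $\mathrm{GSpin}$ groups]{Rankin-Selberg integrals for $\mathrm{GSpin}$ groups:\\ a short proof by symmetry}
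\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yan's theorem that the Bessel period of an Eisenstein series against a cusp form represents the tensor product $L$-function of a quasi-split $\GSpin$ group and $\GL_k$. The unfolding rests on one observation about isotropic subspaces. The unramified integral is a symmetric power series in the Satake parameters of $\GL_k$. We adjoin one more parameter and find the dependence on it by computing the index of a lattice. Symmetry then determines the whole series. No result on the corresponding integrals for special orthogonal groups is assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Rankin-Selberg integrals}
Our purpose is to give a simple proof of the main theorem of \cite{Y1}. The setting is the following.

We work over a number field $F$, with adeles $\A$ and a non-trivial character $\psi$ of $F\backslash\A$. Let $H=\GSpin(V)$ be quasi-split, where $V$ has dimension $n$ and Witt index $m$, and let $C=\GL_1$ be the kernel of $H\to\SO(V)$. An integer $0\le \ell<m$ and an element $a\in F^\times$ determine a Bessel subgroup $R=G\ltimes N$ of $H$ and a character $\psi_N$ of $N(F)\backslash N(\A)$; see Section~\ref{sec-bessel}. Here $G=\GSpin(W)$ and $\dim W=n-2\ell-1$.

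For $1\le k\le m$, let $P_k\subset H$ be the standard parabolic subgroup with Levi factor $\GL_k\times G_0$, where $G_0=\GSpin_{n-2k}$. Take three irreducible automorphic representations: a cuspidal $\pi$ of $G(\A)$, an arbitrary $\sigma$ of $G_0(\A)$, and a generic $\tau$ of $\GL_k(\A)$ which is an isobaric sum of unitary cuspidal representations. The characters $\omega_\pi$, $\omega_\sigma$ through which $C(\A)$ acts are required to satisfy $\omega_\pi\omega_\sigma=1$. A section
\[
f\in\Ind_{P_k(\A)}^{H(\A)}\bigl(\tau|\cdot|^{s-\frac12}\otimes\sigma\bigr)
\]
gives an Eisenstein series $E(\cdot,f)$, and for $\phi\in\pi$ the global zeta integral is
\[
\ZZ(\phi,f)=\int_{C(\A)G(F)\backslash G(\A)}\phi(g)\int_{N(F)\backslash N(\A)}E(ug,f)\,\psi_N^{-1}(u)\,du\,dg .
\]
Suppose that the Bessel period $\mathcal B$ on $\pi\otimes\sigma$, specified in Section~\ref{sec-def}, is non-zero. (Otherwise $\ZZ(\phi,f)=0$, by Theorem~\ref{thm-unfold}.)

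\begin{theorem}[{\cite[Theorem 1.1]{Y1}}]\label{thm-main}
For factorizable data and $\Re(s)\gg0$,
\[
\ZZ(\phi,f)=\prod_\nu\ZZ_\nu(\phi_\nu,f_\nu),
\]
with the local integrals \eqref{eq-local}. At a finite place where all data are unramified, the normalized spherical vectors give
\begin{equation}\label{eq-main}
\ZZ_\nu(\phi_\nu,f_\nu)=\frac{L(s,\pi_\nu\times\tau_\nu)}{L(s+\frac12,\sigma_\nu\times\tau_\nu\otimes\omega_{\pi_\nu})\,L(2s,\tau_\nu,\rho\otimes\omega_{\pi_\nu})},
\end{equation}
where $\rho=\wedge^2$ if $\dim W$ is odd and $\rho=\Sym^2$ if $\dim W$ is even.
\end{theorem}

Integrals of this kind go back to Ginzburg, Piatetski-Shapiro and Rallis \cite{GPSR97}. Jiang and Zhang \cite{JZ} constructed them in general for special orthogonal and unitary groups, and Asgari, Cogdell and Shahidi \cite{ACS} treated generic representations of $\GSpin$ groups.

The unfolding in \cite{Y1} follows \cite{JZ}. It runs through the double coset computations of \cite{GRS}, with cases according to the type of the group and several Witt indices. Formula \eqref{eq-main} is reduced there, by a twist, to work of Jiang, Soudry and Zhang on special orthogonal groups (see \cite{Zh}), which extends Soudry's two papers \cite{So} on the split case. Another known route to such formulas goes through explicit Weyl group sums for spherical Bessel functions; see \cite{BFF,KMS,Xin}, and \cite[\S8.7]{BPC} for unitary groups.

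\begin{remark}
The definition of $\ZZ(\phi,f)$ presupposes that cusp forms on $G$ decrease rapidly modulo $C$. Thus $W$ is not a hyperbolic plane over $F$, as is implicit in \cite{Y1}. We include the case $k=m$, which is set aside in \cite{Y1} with a reference to \cite{ACS}. We do not revisit the applications of Theorem~\ref{thm-main} to the Gan-Gross-Prasad conjecture given in \cite{Y1}.
\end{remark}

\subsection{The method}
For the unfolding we regard $P_k\backslash H$ as a set of isotropic subspaces. On an orbit that contributes, if the subspace or its orthogonal complement meets one step of the flag defining $\psi_N$, then it meets the next step. This observation and Witt's theorem replace the double coset computations (Lemma~\ref{lem-orbit}).

For \eqref{eq-main}, let $x_1,\dots,x_k$ be the Satake parameters of $\tau_\nu|\cdot|^s$. Both sides are symmetric power series, say $\ZZ$ and $\Lambda$. Adding a hyperbolic plane to $V$ replaces $(k,\ell)$ by $(k+1,\ell+1)$ and gives series $\ZZ^+$, $\Lambda^+$ in one more variable. A single rank one integral shows that
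\begin{equation}\label{eq-idea}
\frac{\ZZ^+}{\Lambda^+}(x_0,x_1,\dots,x_k)=\frac{\ZZ}{\Lambda}(x_1,\dots,x_k).
\end{equation}
The left side is symmetric and the right side does not involve $x_0$, so both are constant. This argument is the same for $k>\ell$ and $k\le\ell$, and for odd, even, split and non-split groups. It uses no local functional equation and no formula for Bessel functions.

The rank one integral is evaluated with the norm function of an orthogonal group. This device is due to Murase and Sugano \cite{MS}, whose convolution corresponds to $k=1$, $\ell=0$. Our identity \eqref{eq-key} is a variant of their key lemma. Lemma~\ref{lem-satake} is also known: it is equivalent to the unramified computation of the doubling method \cite{GPSR87}. We deduce both from one index formula, Lemma~\ref{lem-index}. A related treatment of integrals for standard $L$-functions is given by Pollack \cite{Po}. Inserting a Jacquet integral and inducing in stages is a standard step in Rankin-Selberg theory, the appearance of the mirabolic subgroup is as in \cite{JZ} and \cite[\S15]{GGP}, and the twist from $\GSpin$ to $\SO$ is taken from \cite{Y1}. To our knowledge the use of \eqref{eq-idea} is new.

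Besides the basic theory of automorphic forms and of the Satake transform, we quote three results. They are the Fourier expansion on the mirabolic subgroup, the formulas for spherical Whittaker functions of general linear groups, and the uniqueness of Bessel functionals. The last serves only to factor $\mathcal B$, which is needed to state the theorem.

\subsection{Organization of the paper}
Section~\ref{sec-prelim} fixes notation. Section~\ref{sec-global} unfolds the global integral and proves the Euler product, including the convergence that this requires. Section~\ref{sec-local} proves \eqref{eq-main}.

\section{Preliminaries}\label{sec-prelim}

\subsection{The $\GSpin$ group}
Write $(\ ,\ )$ for the bilinear form of $V$ and $Q(x)=\frac12(x,x)$. Fix a basis of $V$ consisting of mutually orthogonal hyperbolic pairs $e_{\pm1},\dots,e_{\pm m}$, with $(e_i,e_{-i})=1$, and a basis of their orthogonal complement. The group $H$ acts on $V$ through $H\to\SO(V)$. This map is surjective on points over any field, and it identifies unipotent subgroups.

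For a totally isotropic subspace $X$, let $P_X$ be its stabilizer and $U_X$ the unipotent radical of $P_X$. As usual, the factor $\GL(X)$ of a Levi subgroup is lifted to $H$ so that the spinor norm $\Nm$ restricts to $\det$. On $C$ we have $\Nm(z)=z^2$.

Identify $\mathfrak{so}(V)$ with $\wedge^2V$ by $(x\wedge y)v=(v,y)x-(v,x)y$. Then $U_X$ has Lie algebra $X\wedge X^\perp$. For $x$ isotropic and $y\perp x$ put
\[
u(x,y)=\exp(x\wedge y):\quad v\longmapsto v+(v,y)x-(v,x)y-Q(y)(v,x)x .
\]

We say that all data are \emph{unramified} at a finite place $\nu$ if $2$ and $a$ are units, $\psi_\nu$ has conductor $\OO=\OO_\nu$, our basis spans a self-dual lattice $L$, and the representations are spherical for the compact subgroups defined by $L$. At any place, $\|x\|$ is the largest absolute value of a coordinate of $x$. For $h\in H(F_\nu)$, $\|h\|$ is the maximum of $1$ and the absolute values of its matrix entries on $V$. \emph{In local estimates, the constant implied by $\ll$ is $1$ at unramified places.}

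\begin{lemma}\label{lem-reflect}
Let $w$ be a fixed anisotropic vector in a quadratic space of dimension at least $2$ over $F_\nu$. (At unramified places, take $w$ in a self-dual lattice with $Q(w)$ a unit.) If $Q(x)=Q(w)$, then $x=gw$ for some $g$ in the special orthogonal group with $\|g\|\ll\|x\|^2$.
\end{lemma}

\begin{proof}
Since $Q(x-w)+Q(x+w)=4Q(w)$, we have $1\ll|Q(x\mp w)|$ for one choice of sign. The reflection in $x\mp w$ sends $\pm w$ to $x$. Compose it with a fixed reflection sending $w$ to $\pm w$, chosen integral at unramified places.
\end{proof}

\subsection{Bessel subgroups}\label{sec-bessel}
Put $w_0=e_m+(-1)^{n+1}\frac a2e_{-m}$ and
\[
(v_1,\dots,v_\ell,v_{\ell+1})=(e_1,\dots,e_\ell,w_0),\qquad E_i=\langle v_1,\dots,v_i\rangle .
\]
For $0\le i\le\ell$ let $E_i^-=\langle e_{-1},\dots,e_{-i}\rangle$ and $W_i=(E_i\oplus E_i^-)^\perp$. Set $W=W_\ell\cap w_0^\perp$ and $G=\GSpin(W)$. Let $N$ be the unipotent radical of the stabilizer of $E_1\subset\dots\subset E_\ell$, and
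\[
\psi_N(u)=\psi\Bigl(\sum_{i=1}^{\ell}(uv_{i+1},e_{-i})\Bigr).
\]
The group $R=G\ltimes N$ fixes $v_1$ and preserves every $E_i$. We extend $\psi_N$ to $R$ trivially on $G$. Functions on $G$ and representations of $G$ are pulled back to $R$.

We shall use two formulas. First, for $i\le\ell$, $x\in v_i+E_{i-1}$ and $y\in E_i^\perp$,
\begin{equation}\label{eq-char}
u(x,y)\in N,\qquad \psi_N(u(x,y))=\psi\bigl((y,v_{i+1})\bigr).
\end{equation}
Second, let $i\le\ell$, and let $x_1,\dots,x_i$ span a totally isotropic subspace, with $(x_b,e_c)=\delta_{bc}$ for $b,c\le i$. Then an element of $U_{E_i}\subset N$ is defined by
\begin{equation}\label{eq-move}
e_b\mapsto e_b,\qquad e_{-b}\mapsto x_b\quad(b\le i),\qquad w\mapsto w-\sum_{b\le i}(w,x_b)e_b\quad(w\in W_i).
\end{equation}

For an algebraic group $J$ we write $[J]=J(F)\backslash J(\A)$, divided by $C(\A)$ if $C\subset J$. The Bessel coefficient of an automorphic form $\varphi$ on $H(\A)$ is $\varphi^{N,\psi_N}(h)=\int_{[N]}\varphi(uh)\psi_N^{-1}(u)\,du$. For an adelic scalar or group element $x$, put $\Ht(x)=\prod_\nu\max(1,\|x_\nu\|)$. The next lemma is the familiar gauge argument for Whittaker functions.

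\begin{lemma}\label{lem-gauge}
Let $h=th'$, with $t=\diag(t_1,\dots,t_\ell)\in\GL(E_\ell)$ and $h'\in\GSpin(W_\ell)$.
\begin{enumerate}
\item At an unramified place, a left $(N,\psi_N)$-equivariant and right $H(\OO)$-invariant function vanishes at $h$ unless all $|t_i|\le1$.
\item For an automorphic form $\varphi$ and $A>0$, there are finitely many derivatives $\varphi_j$ of $\varphi$ such that, uniformly in $h$ and in $\kappa$ in a compact set,
\[
|\varphi^{N,\psi_N}(h\kappa)|\ll\prod_i\Ht(t_i)^{-A}\sum_j|\varphi_j^{N,\psi_N}(h\kappa)| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $h$ by $hu$, with $u\in N$, multiplies these functions by $\psi_N(huh^{-1})$. The coefficients of this character of $u$ are the ratios $t_i/t_{i+1}$ and the coordinates of $t_\ell h'^{-1}w_0$. As $Q(t_\ell h'^{-1}w_0)=t_\ell^2Q(w_0)$, each $t_i^2$ is a polynomial in the coefficients. In (1), the coefficients are integral on the support. In (2), their finite components lie in a fixed compact set on the support, and differentiating in $u$ multiplies the function by any prescribed polynomial in their infinite components.
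\end{proof}

\subsection{Bessel periods}\label{sec-period}
The Bessel period of automorphic forms $\varphi$ on $H(\A)$ and $\varphi'$ on $G(\A)$, on which $C(\A)$ acts by inverse characters, is $\int_{[G]}\varphi^{N,\psi_N}(g)\varphi'(g)\,dg$. Its local analogue, for representations $\Pi$ of $H(F_\nu)$ and $\Pi'$ of $G(F_\nu)$, is a \emph{Bessel functional}: an element of $\operatorname{Hom}_{R(F_\nu)}(\Pi\otimes\Pi',\psi_N)$. This space has dimension at most one when $\Pi$ and $\Pi'$ are irreducible and admissible \cite[Theorem 1.1]{Y2}. At archimedean places one takes Casselman-Wallach representations and continuous functionals.

\section{The global zeta integrals}\label{sec-global}

\subsection{Definition of the unfolded integral}\label{sec-def}
We first move $P_k$ into general position with respect to $R$. To do so we define a totally isotropic subspace $X$ with an ordered basis $\xi_1,\dots,\xi_k$, and a complement $V_0$ to $X$ in $X^\perp$. From now on $G_0=\GSpin(V_0)$.

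If $k\le\ell$, the basis is $e_{-k},\dots,e_{-1}$ and $V_0=W_k$. Let $N'=N\cap G_0$ and $\psi'=\psi_N|_{N'}$. Then $GN'$ is a Bessel subgroup of $G_0$.

If $k>\ell$, put $\beta=k-\ell$, $y_{\pm i}=e_{\pm(m-\beta+i)}$ for $1\le i<\beta$, and $w_1=2e_m-w_0$. Thus $w_1\in W$ and $Q(w_1)=-Q(w_0)$. The basis is
\[
y_1,\dots,y_{\beta-1},\ w_0+w_1,\ e_{-\ell},\dots,e_{-1}.
\]
When $n=2k$ we change the sign of $w_1$ if necessary, so that $X$ and $\langle e_1,\dots,e_k\rangle$ lie in the same $\SO(V)$-orbit. Let $Y=\langle y_1,\dots,y_{\beta-1}\rangle$, and let $V_0$ be the orthogonal complement in $W$ of $w_1$ and the $y_{\pm i}$. Define $N'\subset G$ and $\psi'$ from the sequence $(y_1,\dots,y_{\beta-1},w_1)$, in the way that $N$ and $\psi_N$ were defined from $(v_i)$. Then $G_0N'$ is a Bessel subgroup of $G$.

In both cases let $P=P_X=(\GL(X)\times G_0)\ltimes U_X$. Choose a Weyl element $\gamma\in H(F)$, integral at the unramified places, with $\gamma P\gamma^{-1}=P_k$. We replace $f$ by $f(\gamma\,\cdot)$, and $\tau,\sigma$ by their conjugates under $\gamma$. This does not change the Eisenstein series. Let $\mathcal B$ be the Bessel period on $\pi\otimes\sigma$ attached to $(N',\psi')$.

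Let $Z\subset\GL(X)$ be the upper unitriangular group. We describe $R\cap P$, and define a subgroup $D\subset R\cap P$ and a generic character $\theta$ of $Z$.

If $k\le\ell$, an element of $R\cap P$ preserves both $E_k$ and $E_k^-$. Hence $R\cap P=Z\times GN'$. We put $D=R\cap P$ and $\theta=\psi_N|_Z$.

If $k>\ell$, let $X'=X\cap E_\ell^\perp=Y\oplus F(w_0+w_1)$. Since $N$ acts trivially on $E_\ell^\perp/E_\ell$, we have $R\cap P=(G\cap P)\ltimes(N\cap P)$. The two factors are as follows.
\begin{itemize}
\item $N\cap P$ is the subgroup of $Z$ acting trivially on $X'$. Indeed, that subgroup is generated by the elements $u(e_i,x)\in N$ with $i\le\ell$ and $x\in X\cap E_i^\perp$. Conversely, $N\cap P$ acts on $X$ through that subgroup, and an element of $N$ fixing $E_\ell^-$ pointwise is trivial.
\item $G\cap P$ is the stabilizer of $Y$ and of $w_1+Y$. So it equals $(\GL(Y)\times G_0)\ltimes U_Y^G$, where $U^G_Y$ is the unipotent radical of the stabilizer of $Y$ in $G$. The subgroup $\GL(Y)U_Y^G$ acts on $X'$ as the mirabolic subgroup of $\GL(X')$. The kernel $U'$ of this action has Lie algebra $Y\wedge(Y\oplus V_0)$, and $U'=R\cap U_X$.
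\end{itemize}
We put $D=G_0N'(N\cap P)$. The group $N'(N\cap P)$ maps onto $Z$ with kernel $U'$, and $u'u\mapsto\psi'(u')^{-1}\psi_N(u)$ descends to a character $\theta$ of $Z$. It is generic by \eqref{eq-char}.

In both cases $D$ is unimodular and fixes $\xi=\xi_1\wedge\dots\wedge\xi_k$. For $h\in H(\A)$, let $f^\theta(h)\in\sigma$ be the automorphic form $g_0\mapsto\int_{[Z]}f(zg_0h)\theta^{-1}(z)\,dz$.

\begin{theorem}\label{thm-unfold}
For $\Re(s)\gg0$ we have, with absolute convergence,
\[
\ZZ(\phi,f)=\int_{D(\A)\backslash R(\A)}\mathcal B\bigl(\pi(r)\phi,f^\theta(r)\bigr)\,\psi_N^{-1}(r)\,dr .
\]
\end{theorem}

\subsection{The unfolding computation}

\begin{lemma}\label{lem-orbit}
Let $\wX\in H(F)X$, and suppose that $\psi_N$ is trivial on $(N\cap U_{\wX})(\A)$. Then either $\wX\in R(F)X$, or, after moving $\wX$ by $N(F)$, the group $U_{\wX}$ contains the unipotent radical of a proper parabolic subgroup of $G$.
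\end{lemma}

\begin{proof}
Let $M$ be $\wX$ or $\wX^\perp$, and let $1\le i\le\ell$. We claim that
\begin{equation}\label{eq-step}
M\text{ meets }v_i+E_{i-1}\quad\Longrightarrow\quad M\text{ meets }v_{i+1}+E_i .
\end{equation}
Indeed, take $x\in M\cap(v_i+E_{i-1})$. For all $y\in(M+E_i)^\perp$ we have $u(x,y)\in N\cap U_{\wX}$, so $(y,v_{i+1})=0$ by \eqref{eq-char}. Hence $v_{i+1}\in M+E_i$.

The vectors of $v_{\ell+1}+E_\ell$ are anisotropic, so \eqref{eq-step} gives $\wX\cap E_\ell=0$. Let $j\le\ell+1$ be maximal with $\wX^\perp\cap E_j=0$, and put $i=\min(j,\ell)$. Then $\wX$ contains vectors dual to $e_1,\dots,e_i$. By \eqref{eq-move} we may assume that $\wX=E_i^-\oplus\wX'$ with $\wX'\subset W_i$.

Suppose that $j\le\ell$. Then $E_{\ell+1}\subset\wX^\perp+E_j$ by \eqref{eq-step}, and therefore
\[
\wX'\subset W_j\cap E_{\ell+1}^\perp=\langle e_{j+1},\dots,e_\ell\rangle\oplus W .
\]
As $\wX'\cap E_\ell=0$, a product of elements $u(e_b,y)$ with $j<b\le\ell$ and $y\in W$ moves $\wX'$ into $W$, fixing $E_j^-$. If $\wX'=0$, then $\wX=X$. If not, $U_{\wX}$ contains the unipotent radical of the stabilizer of $\wX'$ in $G$. This is a proper parabolic subgroup, because $W$ is not a hyperbolic plane.

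Suppose that $j=\ell+1$. Then $k>\ell$, and $\wX'$ is not orthogonal to $w_0$. So $\wX'=\widetilde Y\oplus F(w_0+\widetilde w)$, where $\widetilde Y\subset W$ is totally isotropic of dimension $\beta-1$, and $\widetilde w\in W\cap\widetilde Y^\perp$ satisfies $Q(\widetilde w)=Q(w_1)$. By Witt's theorem an isometry of $W$ carries $(\widetilde Y,\widetilde w)$ to $(Y,w_1)$, and hence $\wX$ to $X$. If $V_0\ne0$, we can make its determinant $1$ by a reflection in a vector of $V_0$. If $V_0=0$, its determinant is already $1$, since $\wX$ and $X$ are Lagrangian subspaces in the same $\SO(V)$-orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unfold}]
We have $\ZZ(\phi,f)=\int_{[R]}E(r,f)\phi(r)\psi_N^{-1}(r)\,dr$. For $\Re(s)\gg0$ the sum of the absolute values of the terms of $E$ has moderate growth, so we may unfold. The cosets $P(F)\delta$ correspond to the subspaces $\wX=\delta^{-1}X$, and the $R(F)$-orbit of $\wX$ contributes
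\[
\int_{C(\A)(R\cap P_{\wX})(F)\backslash R(\A)}f(\delta r)\,\phi(r)\psi_N^{-1}(r)\,dr .
\]
Since $f(\delta\,\cdot)$ is left $U_{\wX}(\A)$-invariant, we may replace $\phi\psi_N^{-1}$ by its constant term along $R\cap U_{\wX}$. Subgroups of a unipotent group are subnormal, so this constant term vanishes as soon as the constant term along some subgroup vanishes identically. By Lemma~\ref{lem-orbit} and cuspidality, only the orbit of $X$ contributes.

Put $\phi'=\phi$ if $k\le\ell$, and $\phi'=\phi^{N',\psi'}$ if $k>\ell$. We claim that
\begin{equation}\label{eq-unfolded}
\ZZ(\phi,f)=\int_{C(\A)D(F)\backslash R(\A)}f(r)\,\phi'(r)\psi_N^{-1}(r)\,dr .
\end{equation}
For $k\le\ell$ this has just been shown. For $k>\ell$ we have replaced $\phi$ by its constant term $\phi_{U'}$ along $U'$. This is a cuspidal function on the mirabolic subgroup of $\GL(X')$, because the unipotent radical of the stabilizer of $\langle y_1,\dots,y_i\rangle$ in $G$ maps onto the corresponding unipotent radical in $\GL(X')$. The expansion of Piatetski-Shapiro and Shalika \cite{Sha} writes such a function as the sum of the translates of its Whittaker coefficient:
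\[
\phi_{U'}(g)=\sum_{\delta\in(N'\cap\GL(Y))(F)\backslash\GL(Y)(F)}\phi'(\delta g).
\]
The index set is $D(F)\backslash(R\cap P)(F)$. This gives \eqref{eq-unfolded}, whose absolute convergence is checked in Lemma~\ref{lem-conv} below.

In \eqref{eq-unfolded}, integrate first over $[D]$. The integration over $[Z]$ produces $f^\theta$, and the remaining integration is the period $\mathcal B$.
\end{proof}

\subsection{Convergence}
The following choice of representatives is used both here and in Section~\ref{sec-local}. For $k>\ell$ let $G_1=\GSpin(V_0\oplus Fw_1)$. Let $K_G$ be a maximal compact subgroup of $G(F_\nu)$ for which the Iwasawa decomposition holds, equal to $G(\OO)$ at unramified places.

\begin{lemma}\label{lem-reps}
There is $A_0\ge1$ such that, at every place, each coset in $D(F_\nu)\backslash R(F_\nu)$ has a representative $tr_1$ with
\[
\|r_1\|\ll\|r_1^{-1}\xi\|^{A_0}.
\]
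Here $t=1$ and $r_1\in N$ if $k\le\ell$, while $t\in\GL(Y)$ is diagonal and $r_1\in NG_1K_G$ if $k>\ell$.
\end{lemma}

\begin{proof}
Representatives of this shape exist, by the Iwasawa decomposition when $k>\ell$, and the factor $K_G$ does not affect the estimate. So let $r_1\in R_1$, where $R_1=N$ or $NG_1$ respectively. The group $R_1\cap P$ lies in $D$ and is normalized by $t$. It therefore suffices to find $r_2\in R_1$ with $r_2^{-1}X=r_1^{-1}X$ and $\|r_2\|\ll\|r_1^{-1}\xi\|^{A_0}$.

Consider the vectors $v_1,\dots,v_k$ if $k\le\ell$, and $v_1,\dots,v_{\ell+1},y_{-1},\dots,y_{-(\beta-1)}$ if $k>\ell$. Their exterior product is fixed by $R_1$, so its pairing with $r_1^{-1}\xi$ is the constant $\pm1$ or $\pm a$. By Cramer's rule, $r_1^{-1}X$ has a basis $x_1,\dots,x_k$ dual to these vectors, with $\|x_b\|\ll\|r_1^{-1}\xi\|$. Let $u$ be the element \eqref{eq-move} with $i=\min(k,\ell)$.

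If $k\le\ell$, take $r_2=u^{-1}$. If $k>\ell$ and $r_1\in Ng_1$, then $r_1^{-1}X=ug_1^{-1}X$ and
\[
(w_0,w_0)\,x_{\ell+1}\equiv w_0+g_1^{-1}w_1\pmod{E_\ell}.
\]
Lemma~\ref{lem-reflect} gives $g_2\in G_1$ with $g_2^{-1}w_1=g_1^{-1}w_1$ and $\|g_2\|\ll\|r_1^{-1}\xi\|^2$; if $V_0=0$ we use $g_2=1$. Take $r_2=g_2u^{-1}$.
\end{proof}

\begin{lemma}\label{lem-conv}
For $k>\ell$ and $\Re(s)\gg0$, the integral \eqref{eq-unfolded} converges absolutely.
\end{lemma}

\begin{proof}
After a twist by a power of $|\Nm|$, we may assume that $\omega_\pi$ is unitary. Take $r=tr_1$ as in Lemma~\ref{lem-reps} at every place, and let $I(r)$ be the integral of $|f\phi'|$ over $[D]r$. Below, the exponents $A_i$ do not depend on $s$, and $\|r_1^{-1}\xi\|$ is the product of the local norms.

Let $h$ lie in a Siegel set of $G_0$, and $u$ in a compact subset of the unipotent radical of $D(\A)$. Moderate growth gives
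\[
|f(uhr)|\ll|\det t|^{\Re s}\,\|r_1^{-1}\xi\|^{-\Re s}\,\bigl(\Ht(h)\Ht(r)\bigr)^{A_1}.
\]
All derivatives of $\phi$ are rapidly decreasing on $[G]$, hence on translates of $[G_0]$, with polynomial dependence on the translate (see \cite[I.2]{MW} and \cite[Appendix A]{BP}). So Lemma~\ref{lem-gauge}(2), applied to $(G,N',\psi')$, shows that for every $A_2$ there is $A_3$ with
\[
|\phi'(uhr)|\ll\prod_i\Ht(t_i)^{-2\Re s}\,\Ht(h)^{-A_2}\Ht(r)^{A_3}.
\]
Fix a large $A_2$. Since $|t_i|=\Ht(t_i)/\Ht(t_i^{-1})$, we obtain
\[
I(r)\ll\Bigl(\|r_1^{-1}\xi\|\prod_i\Ht(t_i)\Ht(t_i^{-1})\Bigr)^{-\Re s}\Ht(r)^{A_4}\ll\Ht(r)^{A_4-\Re(s)/A_0}.
\]
The volume of the image of $\{r:\Ht(r)\le M\}$ in $D(\A)\backslash R(\A)$ grows at most polynomially in $M$. Hence $I$ is integrable for $\Re(s)\gg0$.
\end{proof}

\subsection{Euler product factorization}
By the uniqueness recalled in Section~\ref{sec-period}, $\mathcal B$ is a product of local Bessel functionals $\bb_\nu$ on $\pi_\nu\otimes\sigma_\nu$. For factorizable $f$, uniqueness of Whittaker functionals gives $f^\theta=\otimes_\nu f_\nu$. Here $f_\nu:H(F_\nu)\to\sigma_\nu$ is a local section composed with the $\theta$-Whittaker functional of $\tau_\nu$. The integrand in Theorem~\ref{thm-unfold} is now a product, so $\ZZ(\phi,f)=\prod_\nu\ZZ_\nu(\phi_\nu,f_\nu)$ with
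\begin{equation}\label{eq-local}
\ZZ_\nu(\phi_\nu,f_\nu)=\int_{D(F_\nu)\backslash R(F_\nu)}\bb_\nu\bigl(\pi_\nu(r)\phi_\nu,f_\nu(r)\bigr)\,\psi_N^{-1}(r)\,dr .
\end{equation}
Each local integral converges absolutely for $\Re(s)\gg0$. To see this, choose data at the other places whose integrands are non-zero at the identity, and apply Fubini's theorem. This proves the first assertion of Theorem~\ref{thm-main}.

\begin{remark}
These are the local integrals of \cite{Y1}. The integration is over $(N\cap P)\backslash N$ when $k\le\ell$, and over $(N\cap P)\backslash N$ and $G_0N'\backslash G$ when $k>\ell$. The objects $\epsilon_{0,\beta}\eta$, $N_\ell^\eta$, $R^{\eta_2}_{\ell,\beta-1}$ and $\sigma'$ of \cite{Y1} correspond to our $\gamma$, $N\cap P$, $G_0N'$ and conjugated $\sigma$. Other sign conventions for $\psi'$ and $\theta$ amount to conjugation by rational diagonal matrices.
\end{remark}

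\section{The local zeta integrals}\label{sec-local}

Fix a place where all data are unramified, and omit it from the notation. Let $\varpi$ be a uniformizer and $q=|\varpi|^{-1}$. Groups stand for their groups of $F$-points, and Haar measures give volume $1$ to the integral points. Let $v_\pi$ and $v_\sigma$ be spherical vectors, and let $f:H\to\sigma$ be the spherical section with $f(1)=v_\sigma$. The normalization in Theorem~\ref{thm-main} is $\bb(v_\pi,v_\sigma)=1$, so it remains to prove the following.

\begin{theorem}\label{thm-unram}
For any Bessel functional $\bb$, the integral $\ZZ(v_\pi,f)$ is $\bb(v_\pi,v_\sigma)$ times the right side of \eqref{eq-main}. This holds as an identity of formal power series in $q^{-s}$, and hence in any right half plane where the integral converges absolutely.
\end{theorem}

\subsection{Basic properties of the local integrals}
Choose an unramified character $\eta$ with $\eta^2=\omega_\pi$. Multiplying $f$ by $\eta\circ\Nm$ and $\pi$ by $\eta^{-1}\circ\Nm$ does not change the integrand. It multiplies the Satake parameters of $\pi,\sigma,\tau$ by $\eta(\varpi)^{-1},\eta(\varpi),\eta(\varpi)$ and makes $\omega_\pi$ trivial, so it does not change the right side of \eqref{eq-main} either. We may therefore assume that $C$ acts trivially. \emph{From now on all groups are replaced by their images in $\SO(V)$}, and $K=\SO(L)$.

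Let $t_\pi$, $t_\sigma$ be the Satake parameters in the standard representations. For a special orthogonal group, the eigenvalues of such a parameter are $\chi_i(\varpi)^{\pm1}$, where the $\chi_i$ are the inducing characters, together with $1,-1$ if the anisotropic kernel has dimension $2$. Let $x=(x_1,\dots,x_k)$ be the Satake parameters of $\tau|\cdot|^s$. Put $\varepsilon=1$ for odd $n$ and $\varepsilon=0$ for even $n$. The right side of \eqref{eq-main} is
\[
\Lambda(x)=\prod_{i}\frac{(1-x_i^2)^\varepsilon\det(1-q^{-1/2}x_it_\sigma)}{\det(1-x_it_\pi)}\ \prod_{i<j}(1-x_ix_j).
\]

We recall two facts about the unramified principal series of $\GL_k$ with parameters $z=(z_1,\dots,z_k)$, from \cite{Shi,CS}.
\begin{itemize}
\item[(W1)] The spherical Whittaker function with $\mathcal W(1)=1$ vanishes at $\varpi^\lambda$ unless $\lambda_1\ge\dots\ge\lambda_k$. In that case its value is $\delta^{1/2}(\varpi^\lambda)s_\lambda(z)$, where $\delta$ is the modulus character of the Borel subgroup and $s_\lambda$ is the Schur function.
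\item[(W2)] For $|z_1|<\dots<|z_k|$, the Jacquet integral of the normalized spherical vector converges absolutely to $\prod_{i<j}(1-q^{-1}z_i/z_j)\cdot\mathcal W$.
\end{itemize}
Write $h\in H$ as $h=uz\varpi^\lambda g_0\kappa$, with $u\in U_X$, $z\in Z$, $g_0\in G_0$ and $\kappa\in K$. By (W1), $f(h)$ is zero unless $\lambda$ is dominant, and then it is $s_\lambda(x)$ times a vector independent of $x$. Its degree in $x$ is $\sum\lambda_i=\log_q\|h^{-1}\xi\|$. We now treat the $x_i$ as indeterminates and integrate coefficient by coefficient. Put
\[
B(h)=\int_{D\backslash R}\bb\bigl(\pi(r)v_\pi,f(rh)\bigr)\psi_N^{-1}(r)\,dr,\qquad \ZZ(x)=B(1).
\]

\begin{lemma}\label{lem-series}
For fixed $h$, the degrees occurring in this integrand are bounded below, and the part of each degree has compact support. The series $\ZZ(x)$ is a symmetric element of $\C[[x_1,\dots,x_k]]$ with constant term $\bb(v_\pi,v_\sigma)$.
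\end{lemma}

\begin{proof}
Take $r=tr_1$ as in Lemma~\ref{lem-reps}. If $\bb(\pi(r)v_\pi,\cdot)\ne0$, then all $|t_i|\le1$, by Lemma~\ref{lem-gauge}(1) for $(G,N',\psi')$ when $k>\ell$. Hence
\[
\|r^{-1}\xi\|=|\det t|^{-1}\|r_1^{-1}\xi\|\ge\|r\|^{1/A_0}.
\]
The degree of $f(rh)$ differs from $\log_q\|r^{-1}\xi\|$ by a bounded amount, which proves the first assertion. For $h=1$, degree zero occurs only on the image of $R\cap K$, and there the integrand equals $\bb(v_\pi,v_\sigma)$.

It remains to see that $f(r)$ is a polynomial for $r=uz\varpi^\lambda g_0\kappa\in R$. The vector $v_1$ is fixed by $r$ and orthogonal to $\xi_1,\dots,\xi_{k-1}$, and $(\xi_k,v_1)$ is a unit. So $\varpi^{\lambda_k}(\xi_k,v_1)=(r\kappa^{-1}\xi_k,v_1)=(\kappa^{-1}\xi_k,v_1)\in\OO$. Thus $\lambda_k\ge0$, and $s_\lambda$ is a symmetric polynomial.
\end{proof}

In particular $B$ takes values in the ring $\mathcal A$ of formal sums $\sum_{d\ge d_0}p_d$, where $p_d$ is a homogeneous Laurent polynomial of degree $d$ in $x_1,\dots,x_k$.

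\subsection{The norm function and local $L$-functions}\label{sec-norm}
In this subsection $V$ may be any quadratic space of dimension $n$ with a self-dual lattice $L$. For $h\in H=\SO(V)$ define $\dd(h)$ by
\[
q^{\dd(h)}=[L:L\cap hL]=[L+hL:L].
\]
The function $\dd$ is proper and bi-$K$-invariant, and $\dd(h^{-1})=\dd(h)$.

Let $V^+=Fe\oplus V\oplus Fe'$, where $e,e'$ is a hyperbolic pair orthogonal to $V$. It has the lattice $L^+=\OO e\oplus L\oplus\OO e'$ and the groups $H^+\supset K^+$. The function $\dd$ on $H^+$ extends the one on $H$. Put $u(y)=u(e,y)$ for $y\in V$. Let $\alpha\in H^+$ act by $\varpi$ on $e$, by $\varpi^{-1}$ on $e'$, and trivially on $V$.

\begin{lemma}\label{lem-index}
Let $h\in H$ and $y\in V$, and let $\mu\ge0$ be the least integer with $\varpi^\mu y\in L+hL$. Then for $j\ge0$,
\[
\dd\bigl(u(y)h\alpha^j\bigr)=j+\dd(h)+2\mu .
\]
\end{lemma}

\begin{proof}
We have
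\[
u(y)(be+v+ce')=\bigl(b+(v,y)-cQ(y)\bigr)e+(v-cy)+ce' .
\]
Since $u(y)$ preserves volume, $q^{-\dd(u(y)h\alpha^j)}$ is the volume of the lattice of triples $(b,v,c)$ with
\[
b\in\varpi^j\OO,\qquad v\in hL,\qquad c\in\OO,\qquad v-cy\in L,\qquad (v,y)-cQ(y)\in\OO .
\]
The variable $b$ contributes $q^{-j}$. The lattices $L\cap hL$ and $L+hL$ are dual, so
\begin{equation}\label{eq-dual}
(L\cap hL,y)+\OO=\varpi^{-\mu}\OO .
\end{equation}
Hence the solutions $v$ for $c=0$ have volume $q^{-\dd(h)-\mu}$.

It remains to show that the values of $c$ which occur form $\varpi^\mu\OO$. They lie in this ideal, because $cy\in L+hL$. Conversely, let $c=\varpi^\mu$ and choose $v\in hL$ with $v-cy\in L$. Then
\[
c\bigl((v,y)-cQ(y)\bigr)=Q(v)-Q(v-cy)\in\OO .
\]
By \eqref{eq-dual}, adding a suitable element of $L\cap hL$ to $v$ achieves the last condition.
\end{proof}

We draw three consequences. Let $T$ be an indeterminate. As a function of $y$, $T^{2\mu}$ is $(1-T^2)\sum_{i\ge0}T^{2i}\mathbf 1_{\varpi^{-i}(L+hL)}$. Taking the Fourier transform of each term, we get
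\begin{equation}\label{eq-fourier}
\int_VT^{\dd(u(y)h)}\psi\bigl((y,v)\bigr)\,dy=(1-T^2)(qT)^{\dd(h)}\cdot
\begin{cases}
\mathbf 1_L(h^{-1}v)&\text{if }v\in L\smallsetminus\varpi L,\\
(1-q^nT^2)^{-1}&\text{if }v=0.
\end{cases}
\end{equation}

Next, take an Iwasawa decomposition
\[
u(y)=\bar u\,\alpha^{-j(y)}h_y\,\kappa,\qquad \bar u\in U_{Fe'},\quad h_y\in H,\quad\kappa\in K^+ .
\]
Then $q^{j(y)}=\|u(y)^{-1}e'\|=\max(1,\|y\|,|Q(y)|)$, so $j$ is non-negative and proper. For $h\in H$ and large $i$, the conjugate $(h\alpha^i)^{-1}\bar u\,(h\alpha^i)$ lies in $K^+$. Hence $u(-y)h\alpha^i\in K^+h_y^{-1}h\,\alpha^{i+j(y)}K^+$. Applying Lemma~\ref{lem-index} to both elements and cancelling $i$, we find
\begin{equation}\label{eq-key}
\dd\bigl(u(-y)h\bigr)=j(y)+\dd(h_y^{-1}h).
\end{equation}

The third consequence is the Satake transform of $T^{\dd}$.

\begin{lemma}\label{lem-satake}
The function $T^{\dd}$ on $\SO(V)$ acts on a spherical Hecke eigenvector with parameter $t$ by the power series
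\[
c_V(T;t)=\det(1-q^{n/2-1}Tt)^{-1}\prod_{i=0}^{\lfloor n/2\rfloor-1}(1-q^{2i}T^2).
\]
\end{lemma}

\begin{proof}
If $V$ is anisotropic, then $n\le2$, $H=K$, and the eigenvalue and the series both equal $1$. We pass from $V$ to $V^+$. By Lemma~\ref{lem-index} and \eqref{eq-fourier}, the normalized constant term of $T^{\dd}$ along $U_{Fe}$ at $h\alpha^j$ is
\[
q^{jn/2}\int_VT^{\dd(u(y)h\alpha^j)}\,dy=\frac{1-T^2}{1-q^nT^2}\,(q^{n/2}T)^{|j|}\,(qT)^{\dd(h)}
\]
for $j\ge0$. The same holds for $j<0$, since the normalized constant term commutes with inversion. Multiply by $z^j$ and sum over $j\in\mathbb Z$. The eigenvalue for the parameter $t^+=t\oplus\diag(z,z^{-1})$ is then
\[
\frac{(1-T^2)\,c_V(qT;t)}{(1-q^{n/2}Tz)(1-q^{n/2}Tz^{-1})}=c_{V^+}(T;t^+).\qedhere
\]
\end{proof}

\subsection{Unramified computation}
We return to the function $B$. The section $f$ is a Hecke eigenvector with parameter
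\[
t_f=t_\sigma\oplus\bigoplus_{i=1}^k\diag\bigl(q^{1/2}x_i,\,q^{-1/2}x_i^{-1}\bigr).
\]
So $B$ is an eigenfunction, with this parameter, of the Hecke algebra of $H$ acting on the right. A change of variables in $r$ shows that $B(uh)=\psi_N(u)B(h)$ for $u\in N$. It also shows that, for $g\in G$, $B(g)$ is obtained from $B(1)$ on replacing $v_\pi$ by $\pi(g^{-1})v_\pi$. Lemma~\ref{lem-satake} therefore gives
\begin{equation}\label{eq-hecke}
\begin{aligned}
\int_HT^{\dd(h_0^{-1}h)}B(h)\,dh&=c_V(T;t_f)B(h_0)\qquad(h_0\in H),\\
\int_GT^{\dd(g)}B(g)\,dg&=c_W(T;t_\pi)B(1).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop-rankone}
Put $x_0=q^{(n-1)/2}T$. Then, in $\mathcal A[[x_0]]$,
\[
J:=\int_VT^{j(y)}B(h_y)\,\psi\bigl(-(y,v_1)\bigr)\,dy=\frac{(1-x_0^2)^\varepsilon\det(1-q^{-1/2}x_0t_f)}{\det(1-x_0t_\pi)}\,B(1).
\]
\end{proposition}

\begin{proof}
In every integral below, the coefficient of each power of $T$ has compact support. For $0\le i\le\ell$ put
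\[
I_i(T)=\int_{\SO(W_i)}T^{\dd(h)}\,\mathbf 1_L(h^{-1}v_{i+1})\,B(h)\,dh .
\]
By \eqref{eq-hecke}, \eqref{eq-key} and \eqref{eq-fourier},
\[
c_V(T;t_f)\,J=\int_H\int_VT^{\dd(u(-y)h)}\psi\bigl(-(y,v_1)\bigr)B(h)\,dy\,dh=(1-T^2)\,I_0(qT).
\]

Let $1\le i\le\ell$. In $I_{i-1}$ use the Iwasawa decomposition $h=u(e_i,y)\,t\,h'\kappa$, with $y\in W_i$, $t\in\GL(Fe_i)$ and $h'\in\SO(W_i)$. The condition $h^{-1}e_i\in L$ says that $|t|\ge1$, while $B(h)\ne0$ forces $|t|\le1$ by Lemma~\ref{lem-gauge}(1). So $t$ is a unit, and \eqref{eq-char} and \eqref{eq-fourier} give
\[
I_{i-1}(T)=\int_{\SO(W_i)}\int_{W_i}T^{\dd(u(e_i,y)h')}\psi\bigl((y,v_{i+1})\bigr)B(h')\,dy\,dh'=(1-T^2)\,I_i(qT).
\]

Finally, by Lemma~\ref{lem-reflect}, the elements $h\in\SO(W_\ell)$ with $h^{-1}w_0\in L$ form the set $G\cdot(K\cap\SO(W_\ell))$. Hence $I_\ell(T)=c_W(T;t_\pi)B(1)$ by \eqref{eq-hecke}. Since $\dim W=n-2\ell-1$, we have altogether
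\begin{align*}
c_V(T;t_f)\,J&=c_W(q^{\ell+1}T;t_\pi)B(1)\prod_{i=0}^{\ell}(1-q^{2i}T^2)\\
&=\frac{B(1)}{\det(1-x_0t_\pi)}\prod_{i=0}^{\lfloor(n-1)/2\rfloor}(1-q^{2i}T^2).
\end{align*}
Divide by $c_V(T;t_f)$. The products over $i$ cancel, except for the factor $1-x_0^2$ when $n$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unram}]
Apply the definitions of Section~\ref{sec-def} to $V^+$, with the sequence $(e,v_1,\dots,v_{\ell+1})$ and the subspace $X^+$ with basis $\xi_1,\dots,\xi_k,e'$. This replaces $(k,\ell)$ by $(k+1,\ell+1)$ and leaves $G$, $G_0$, $N'$, $\psi'$ and $\bb$ unchanged. We have
\[
R^+=R\ltimes u(V),\qquad D^+=D\ltimes u(X),\qquad Z^+=Z\ltimes u(X),
\]
and $\psi_N$ and $\theta$ are extended by $u(y)\mapsto\psi((y,v_1))$. Let $f^+$, $\ZZ^+$ and $\Lambda^+$ be the analogues of $f$, $\ZZ$ and $\Lambda$, in the variables $x_0,x_1,\dots,x_k$.

Define $\Phi:H^+\to\sigma$ by
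\[
\Phi(\bar u\,\alpha^{-j}h\kappa)=T^jf(h)\qquad(\bar u\in U_{Fe'},\ j\in\mathbb Z,\ h\in H,\ \kappa\in K^+).
\]
This is the spherical vector induced from $f$ and from the character of $\GL(Fe')$ with parameter $q^{n/2}T=q^{1/2}x_0$. The Jacquet integral for $\GL(X^+)$ is the one for $\GL(X)$ followed by an integral over $u(X)$. So induction in stages, and (W2) for $k+1$ and for $k$, give
\begin{equation}\label{eq-jacquet}
\int_X\Phi(u(y)h)\,\psi\bigl(-(y,v_1)\bigr)\,dy=\Delta\cdot f^+(h),\qquad\Delta=\prod_{i=1}^k(1-q^{-1}x_0/x_i),
\end{equation}
for $h\in H^+$ and $|x_0|<\dots<|x_k|$. On both sides the coefficient of each power of $x_0$ is a Laurent polynomial in $x_1,\dots,x_k$. Hence \eqref{eq-jacquet} also holds formally.

We evaluate in two ways the integral
\[
\int_{D\backslash R^+}\bb\bigl(\pi(r^+)v_\pi,\Phi(r^+)\bigr)\,\psi_{N^+}^{-1}(r^+)\,dr^+ .
\]
Write $r^+=r\,u(y)$ with $r\in R$, so that $\Phi(r^+)=T^{j(y)}f(rh_y)$. By the properness of $j$ and Lemma~\ref{lem-series}, the coefficient of each monomial has compact support, so we may integrate in any order. Integrating first over $r\in D\backslash R$ gives $J$. Integrating first over $D\backslash D^+=u(X)$ gives $\Delta\,\ZZ^+$, by \eqref{eq-jacquet}. On the other hand,
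\[
\det(1-q^{-1/2}x_0t_f)=\Delta\cdot\det(1-q^{-1/2}x_0t_\sigma)\prod_{i=1}^k(1-x_0x_i).
\]
Proposition~\ref{prop-rankone} thus reads $\Delta\,\ZZ^+=\Delta\,(\Lambda^+/\Lambda)\,\ZZ$. As $\Delta$ is a unit in $\mathcal A[[x_0]]$,
\[
\ZZ^+/\Lambda^+=\ZZ/\Lambda .
\]

By Lemma~\ref{lem-series}, the left side is a symmetric power series in $x_0,\dots,x_k$. The right side does not involve $x_0$. By symmetry it involves none of the variables, so it equals its constant term $\bb(v_\pi,v_\sigma)$. This proves Theorem~\ref{thm-unram}, and with it Theorem~\ref{thm-main}.
\end{proof}

\end{document}
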